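# Exact superfluid response and critical speed for a moving edge dislocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how a superfluid field bound to an edge dislocation responds when the line moves. The model is the dissipative Gross–Pitaevskii equation that Malmi-Kakkada, Valls and Dasgupta studied numerically. At constant velocity the nonlinear problem maps exactly onto a static one with a Lyapunov functional. There is a critical speed, $\tfrac12 mV_c^2=(1+\gamma^2)(\mu-E_0)$, where $\gamma$ is the damping factor, $\mu$ the chemical potential and $E_0$ the lowest bound-state energy. It is the same for climb and glide. For a range of $\mu$ that includes the simulated one, we prove that the equilibrium field relaxes exponentially to a unique traveling state if $V<V_c$ and dies out otherwise. No trajectory with mean speed above $V_c$ can retain the superfluid. Contrary to the conclusion drawn from the simulations, glide breaks the mirror symmetry of the field, and it leaves a tail with the same decay rate as climb. We also obtain the drag on the line and all-time bounds on the loss of superfluid.

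## I. Introduction

Crystalline order and superfluidity can coexist, as experiments on ultracold gases have shown [1]. In solid $^4$He, attention has moved from the bulk to the defects. Quantum Monte Carlo calculations find superfluid dislocation cores [2], and transport along such cores is tied to climb [3]. Dislocations in helium are also unusually mobile [4]. It therefore matters whether a dislocation can take its superfluid along when it moves.

The usual continuum description couples the order parameter to the strain field of an edge dislocation [5]. The strain acts as a two-dimensional dipole potential, whose bound states have been computed accurately [6,7]. The lowest of them becomes superfluid before the bulk does. These studies concern a line at rest. A hydrodynamic calculation indicates that the superfluid in turn lowers the mobility of the line [8].

Malmi-Kakkada, Valls and Dasgupta (MVD) [9] treated a moving line by simulating the dissipative Gross–Pitaevskii equation (DGPE) [10] at a few low speeds. They reported that climb produces a growing asymmetry, that glide produces none, and that climb damps the field much more strongly. Whether the field survives at long times or at higher speeds was left open. Related work on the DGPE computes the drag on an impurity in an extended condensate, perturbatively and numerically [11].

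We use ideas from two other fields. For a population in a drifting habitat, an exponential substitution removes the drift [12]. In that real-valued setting the critical speed, the unique traveling profile and its attractivity are known from comparison principles [13], and weighted energies have also been used [14]. For the complex Ginzburg–Landau equation with advection, the same substitution gives the linear instability threshold, and the nonlinear states are usually found perturbatively or numerically [15]. Without advection, that equation is known to have a Lyapunov functional when its two dispersion coefficients are equal [16].

In this paper we show that the DGPE keeps this variational structure when the potential moves. This allows us to settle the long-time dynamics of the complex field, for which there is no comparison principle. We find a sharp critical speed and prove that, below it, the equilibrium state relaxes to a traveling state. We then show that climb and glide obey the same laws for the tail and the drag. To our knowledge these results are new. All numerical inputs are taken from the literature.

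Section II defines the model and reduces it to a static problem. Section III treats the steady states, the time evolution, climb and glide, and damping. Section IV gives our conclusions.

## II. Methods

### 1. Dissipative Gross–Pitaevskii equation

The line runs along $z$, and its Burgers vector points along $x$. Motion along $x$ is glide and motion along $y$ is climb. The core is at $\mathbf R(t)$, which we take to be $C^2$ for $t\ge0$, with $\mathbf R(0)=0$. In the units of MVD, where $\hbar=2m=1$, the DGPE reads

$$
\partial_t\psi=-c\left[-\nabla^2+v(\mathbf r-\mathbf R(t))-\mu+g|\psi|^2\right]\psi,\qquad c=\gamma+i,\qquad v(\mathbf r)=\frac{y}{r^2}. \tag{1}
$$

Here $\gamma,g>0$ and $\mathbf r\in\mathbb R^2$. We write $\|\cdot\|$ for the $L^2$ norm and $N(t)=\|\psi\|^2$ for the superfluid number. The letter $C$ denotes constants independent of time.

The operator $\mathcal H=-\nabla^2+v$ has form domain $H^1$ and essential spectrum $[0,\infty)$. Its two lowest eigenvalues satisfy $-1\le E_0<E_1<0$, and its normalized ground state $\chi$ is positive [17]. We assume $E_0<\mu<0$, so that the dislocation is superfluid and the bulk is not. We define

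$$
\epsilon=\mu-E_0,\qquad V_c=2\sqrt{(1+\gamma^2)\,\epsilon}. \tag{2}
$$

Three elementary estimates will be used repeatedly. First, there are a disc $\mathcal D$ about the core and a constant $C_0$ such that

$$
\langle u,(\mathcal H-\mu)u\rangle\ge\sigma\|u\|_{H^1}^2-C_0\int_{\mathcal D}|u|^2,\qquad \sigma=|\mu|/2. \tag{3}
$$

Indeed, $|v|\le1/r\le\sigma$ for $r\ge1/\sigma$. Inside that radius one applies $\int|u|^2/r\le2\|u\|\,\|\nabla u\|$ to a smooth cutoff of $u$.

Second, Eqs. (1) and (3) give

$$
\dot N\le-2\gamma\sigma N+2\gamma C_0\int_{\mathcal D+\mathbf R(t)}|\psi|^2 . \tag{4}
$$

Thus $N\to0$ whenever the field near the core tends to zero.

The third estimate uses exponential weights, in the manner of Davies [18]. Let $\zeta$ solve Eq. (1) with $g|\psi|^2$ replaced by a given nonnegative potential and with a source $J$ added. Let $\theta(\mathbf r,t)$ be Lipschitz, and suppose that $z=e^\theta\zeta\in H^1$. Then

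$$
\frac12\frac{d}{dt}\|z\|^2\le\int\left[\gamma\epsilon+\partial_t\theta+(\gamma+\gamma^{-1})|\nabla\theta|^2\right]|z|^2+\|e^\theta J\|\,\|z\|. \tag{5}
$$

To prove this, put $\mathbf j=\mathrm{Im}(\bar z\nabla z)$. The kinetic term is

$$
\mathrm{Re}\left[c\int\nabla(e^\theta\bar z)\cdot\nabla(e^{-\theta}z)\right]=\int\left[\gamma\big|\nabla|z|\big|^2+\gamma\frac{|\mathbf j|^2}{|z|^2}-2\nabla\theta\cdot\mathbf j-\gamma|\nabla\theta|^2|z|^2\right].
$$

Completing the square in $\mathbf j$ and applying $\mathcal H\ge E_0$ to $|z|$ gives Eq. (5).

The evolution is well defined. In the frame of the core, $-c\mathcal H$ generates an analytic semigroup, and the drift and cubic terms are locally Lipschitz from $H^1$ to $L^2$. Each $\psi_0\in H^1$ therefore gives a unique local solution, continuous in $H^1$ and classical in $L^2$ for $t>0$ [19]. The Gross–Pitaevskii energy grows at a rate of at most $|\dot{\mathbf R}|^2\|\nabla\psi\|^2/2\gamma$, and $\dot N\le2\gamma\epsilon N$. By Eq. (3) and Gronwall's inequality, the solution is global.

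### 2. Parameters and initial condition

MVD start from the positive equilibrium solution $f_0$, normalized to $N_0=\|f_0\|^2=1$. They use $g=0.075$, $\mu=-0.13$, $10^{-3}\le\gamma\le10^{-1}$ and $5\times10^{-4}\le V\le1.5\times10^{-3}$. Their unit of speed is about 10 m/s.

Reference [7] gives $E_0\simeq-0.1377$, $E_1\simeq-0.0412$ and $\int\chi^4\simeq0.0193$. Our results for the equilibrium initial state require

$$
\mu\le\tfrac12(E_0+E_1)\simeq-0.089, \tag{6}
$$

which the parameters of MVD satisfy. The numerical values play no role in the proofs.

### 3. Reduction to a static problem

Let $\mathbf R=\mathbf Vt$ and $\mathbf s=\mathbf r-\mathbf Vt$. Define

$$
\mathbf q=\frac{\mathbf V}{2(1+\gamma^2)},\quad \mathbf a=\gamma\mathbf q,\quad \delta=q^2+a^2=\frac{V^2}{4(1+\gamma^2)},\quad \nu=\mu-\delta,\quad w=e^{2\mathbf a\cdot\mathbf s}.
$$

The condition $V<V_c$ is equivalent to $\nu>E_0$. Now write

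$$
\psi=e^{i\mathbf q\cdot\mathbf r}f(\mathbf s,t),\qquad f=e^{-\mathbf a\cdot\mathbf s}u,\qquad \rho=|f|^2=w^{-1}|u|^2 .
$$

Since $\mathbf V=2c(\mathbf a-i\mathbf q)$, substitution into Eq. (1) gives

$$
\partial_tf=-c\left[\mathcal H-2\mathbf a\cdot\nabla+q^2-\mu+g|f|^2\right]f, \tag{7}
$$

$$
\partial_tu=-cF[u],\qquad F[u]=\left(\mathcal H-\nu+g\,w^{-1}|u|^2\right)u. \tag{8}
$$

Equation (8) is a DGPE for a dislocation at rest, with a lowered chemical potential and a position-dependent interaction. The functional

$$
\mathcal E[u]=\langle u,(\mathcal H-\nu)u\rangle+\frac g2\int w^{-1}|u|^4
$$

and the norm of $u$ obey

$$
\dot{\mathcal E}=-2\gamma\|F\|^2,\qquad \frac{d}{dt}\|u\|^2=-2\gamma\langle u,F\rangle=-2\gamma\left(\mathcal E+\frac g2\int w^{-1}|u|^4\right). \tag{9}
$$

By Eq. (3) and Young's inequality on $\mathcal D$,

$$
\mathcal E[u]\ge\sigma\|u\|_{H^1}^2+\frac g4\int w^{-1}|u|^4-C. \tag{10}
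$$

We call $\psi_0$ *admissible* if both $\psi_0$ and $e^{\mathbf a\cdot\mathbf r}\psi_0$ belong to $H^1$. For such data $u$ stays in $H^1$. To see this, take $\rho$ from the solution $\psi$ and solve Eq. (8) in $H^1$ as a linear equation with potential $g\rho$. Transform the result back. Its difference from $\psi$ solves a linear equation with zero initial value, and it vanishes by Eq. (5) with $\theta=\min(0,\mathbf a\cdot\mathbf s)$.

## III. Results

### 1. Steady states

**Result 1.** *For $V\ge V_c$ the only $H^1$ solution of $F[u]=0$ is zero. For $V<V_c$ there is exactly one positive solution $U$, and it minimizes $\mathcal E$. If also $\nu<E_1$, every nonzero solution is $e^{i\vartheta}U$ for a constant $\vartheta$.*

We write $f_V=e^{-\mathbf a\cdot\mathbf s}U$ and $\rho_V=f_V^2$. The corresponding traveling solution of Eq. (1) is

$$
\psi_V=e^{i\mathbf q\cdot\mathbf r}f_V(\mathbf r-\mathbf Vt).
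$$

At $V=0$ it is the equilibrium $f_0$.

*Proof.* Let $F[u]=0$ and put $\kappa=\sqrt{|\mu|+\delta}$. Kato's inequality gives $(\mathcal H+\kappa^2)|u|\le0$. Since $v\in L^p_{\rm loc}$ for $1<p<2$, the subsolution estimate [17] gives $\sup|u|\le C\|u\|$. For $0<\kappa'<\kappa$, the function $e^{-\kappa's}$ is a supersolution in the region $s>(\kappa^2-\kappa'^2)^{-1}$. The maximum principle then yields

$$
|u|\le C\|u\|\,e^{-\kappa's}. \tag{11}
$$

Because $a<\kappa$, the density $\rho$ is bounded and decays exponentially. A nonzero solution is therefore an eigenfunction of $\mathcal H+g\rho$ with eigenvalue $\nu$. This forces $\nu>E_0$.

Conversely, if $\nu>E_0$, a small multiple of a compactly supported approximation to $\chi$ has $\mathcal E<0$. Adding $C_0\int_{\mathcal D}|u|^2$ makes the quadratic part of $\mathcal E$ positive, and the added term is weakly continuous in $H^1$. Hence $\mathcal E$ is weakly lower semicontinuous, and by Eq. (10) it has a nonzero minimizer. The modulus of a minimizer is again a minimizer, and it is positive by Harnack's inequality [17].

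For any positive solution $U$, the operator $K=\mathcal H-\nu+g\rho_V$ has the positive zero mode $U$. So $K\ge0$, with a gap above its simple ground state. Using $\mathcal E[U]=-\frac g2\int w\rho_V^2$, we obtain a splitting of the Lassoued–Mironescu type [20]:

$$
D[u]\equiv\mathcal E[u]-\mathcal E[U]=\langle u,Ku\rangle+\frac g2\int w(\rho-\rho_V)^2 . \tag{12}
$$

Thus every positive solution is a minimizer, and any two have the same density.

Finally, $\mathcal H+g\rho\ge\mathcal H$ has at most one eigenvalue below $E_1$, counted with multiplicity. If $\nu<E_1$, a nonzero solution is therefore the ground state of this operator, and it is positive up to a phase. ∎

### 2. Time evolution

We say that the field *relaxes* if, for some $\vartheta$ and some $\lambda>0$,

$$
\|\psi(t)-e^{i\vartheta}\psi_V(t)\|\le Ce^{-\lambda t}. \tag{13}
$$

**Result 2.** *Let $\psi_0$ be admissible.*

*(a) If $V<V_c$ and $D[u(0)]$ is small enough, the field relaxes.*

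*(b) If $V\ge V_c$, then $N\to0$.*

*(c) If $V<V_c$ and $\nu<E_1$, then either the field relaxes or $N\to0$. It relaxes whenever*

$$
\mathcal E[u(0)]<(E_1-\nu)\|u(0)\|^2. \tag{14}
$$

*Proof of (a).* At each time write $u=\alpha e^{i\vartheta}U+u_\perp$, with $\alpha\ge0$ and $u_\perp\perp U$. Put $h=u-e^{i\vartheta}U$. The gap of $K$ and Eq. (3) give $\|u_\perp\|_{H^1}^2\le CD$. On $\mathcal D$, where $U$ is bounded below,

$$
|\alpha-1|\,U\le|u_\perp|+w|\rho-\rho_V|/U .
$$

Together with Eq. (12), this gives $\|h\|_{H^1}^2\le CD$.

Next, $F=Ku+g(\rho-\rho_V)u$ and $2\,\mathrm{Re}(\bar hu)=|u|^2-U^2+|h|^2$. Therefore

$$
\mathrm{Re}\langle h,F\rangle=D+\frac g2\int(\rho-\rho_V)|h|^2\ge D-C\,\|(\rho_V-\rho)_+\|\,D,
$$

where we used $\|h\|_{L^4}^2\le CD$. The function $(\rho_V-\rho)_+$ is at most $\min(\rho_V,\,2f_Vw^{-1/2}|h|)$, so its norm tends to zero with $D$. For small $D$ it follows that $D/2\le C\sqrt D\,\|F\|$.

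By Eq. (9), $D$ then decays exponentially. So does $\int_t^{t+1}\|\partial_tu\|\,dt'\le C\sqrt{D(t)}$. Hence $u$ converges exponentially in $L^2$ to $e^{i\vartheta}U$ for some fixed $\vartheta$.

It remains to remove the weight. Let $\zeta=\psi-e^{i\vartheta}\psi_V$. Subtracting the two equations and using Eq. (3), we find in the frame of the core

$$
\frac12\frac{d}{dt}\|\zeta\|^2\le-\gamma\sigma\|\zeta\|^2+\gamma C_0\int_{\mathcal D}|\zeta|^2+g\int\left[\,|c|f_V(|\psi|+f_V)-\gamma|\psi|^2\right]|\zeta|^2 .
$$

The bracket is at most $Cf_V^2$. Outside a large disc its contribution is absorbed by half of the first term. Inside that disc $\zeta$ is already known to decay exponentially in $L^2$. This proves Eq. (13).

*Proof of (b) and of the alternative in (c).* By Eqs. (9) and (10), $u$ is bounded in $H^1$ and $\int_0^\infty\|F\|^2dt<\infty$. Choose $t_n\to\infty$ so that $u_n=u(t_n)$ satisfies $\|F[u_n]\|\to0$ and converges weakly to some $u_\infty$. Local compactness gives $F[u_\infty]=0$. It also shows that

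$$
\left[\langle u_n,(\mathcal H-\nu)u_n\rangle+C_0\int_{\mathcal D}|u_n|^2\right]+g\int w^{-1}|u_n|^4=\langle u_n,F[u_n]\rangle+C_0\int_{\mathcal D}|u_n|^2
$$

converges to its value at $u_\infty$. Both terms on the left are weakly lower semicontinuous, so each converges separately. The bracket is equivalent to the squared $H^1$ norm. Hence $u_n\to u_\infty$ strongly, and $\mathcal E[u(t)]\to\mathcal E[u_\infty]$.

Every nonzero steady state has negative energy. If $\mathcal E\ge0$ at all times, it follows that $u_\infty=0$. In that case $\|u\|$ is nonincreasing by Eq. (9), so it tends to zero, and Eq. (4) gives $N\to0$. This covers $V\ge V_c$, where $\mathcal E$ is nonnegative.

If instead $\mathcal E$ becomes negative and $\nu<E_1$, Result 1 gives $u_\infty=e^{i\vartheta}U$. Then $D\to0$, and part (a) applies.

*Proof that Eq. (14) implies relaxation.* Suppose, to the contrary, that $\mathcal E\ge0$ at all times, so that $n(t)=\|u\|^2\to0$. We follow the ratio $\Phi=\mathcal E/n$, a nonlinear version of the Dirichlet quotient [21]. With $S=\langle u,F\rangle\ge\mathcal E\ge0$, Eq. (9) and the Schwarz inequality give

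$$
\dot\Phi=-\frac{2\gamma}{n^2}\left(n\|F\|^2-\mathcal ES\right)\le0 .
$$

So $\Phi\le\Phi(0)<E_1-\nu$. Since $\mathcal H-\nu\ge-\epsilon$, we get $\int w^{-1}|u|^4\le Cn$. Thus $S\le Cn$, and $n$ does not vanish in finite time.

For the amplitude $A=\langle\chi,u\rangle$, the spectral theorem gives

$$
(E_1-E_0)|A|^2\ge\left[E_1-\nu-\Phi(0)\right]n .
$$

This amplitude evolves according to

$$
\dot A=c(\nu-E_0)A-cg\int\chi\,w^{-1}|u|^2u .
$$

As in Eq. (11), $\chi$ decays at any rate below $\sqrt{|E_0|}$. Since $a^2\le\delta<|E_0|$, the integral $\int w^{-1}\chi^4$ is finite. Hölder's inequality then bounds the last term by $Cn^{3/4}\le C|A|^{3/2}$. Consequently

$$
\frac{d}{dt}|A|^2\ge2\gamma(\nu-E_0)|A|^2-C|A|^{5/2}.
$$

The right side is positive for small nonzero $A$, which contradicts $A\to0$. ∎

We now turn to the initial state used by MVD. The following is our main result.

**Result 3.** *Assume Eq. (6), and let $\psi_0=f_0$. For every $\gamma>0$, every $g>0$ and every direction of motion, the field relaxes to $\psi_V$ if $V<V_c$, and $N\to0$ if $V\ge V_c$.*

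*Proof.* The case $V>V_c$ is contained in Result 5 below, whose proof is independent of this one. For $V\le V_c$, Eq. (6) gives

$$
a^2\le\delta\le\epsilon\le E_1-\mu<|\mu| .
$$

The equilibrium decays at any rate below $\sqrt{|\mu|}$, and its equation gives the same weighted bound for its gradient in $L^2$. So $f_0$ is admissible, and Result 2(b) covers $V=V_c$.

Define $\rho_0=f_0^2$, $K_0=\mathcal H-\mu+g\rho_0$, $M=\int w\rho_0$ and $Q=\int w\rho_0^2$. For any $u$,

$$
\mathcal E[u]+\frac g2Q=\langle u,K_0u\rangle+\delta\|u\|^2+\frac g2\int w(\rho-\rho_0)^2 . \tag{15}
$$

Initially $u=e^{(\mathbf a-i\mathbf q)\cdot\mathbf s}f_0$, so $\|u\|^2=M$. Since $K_0f_0=0$,

$$
\langle u,K_0u\rangle=\int\rho_0\,|\nabla(u/f_0)|^2=\delta M .
$$

The right side of Eq. (15) therefore starts at $2\delta M$. It follows that

$$
\mathcal E[u(0)]<2\delta M\le(E_1-\mu+\delta)M=(E_1-\nu)M .
$$

This is Eq. (14). Since also $\nu\le\mu<E_1$, Result 2(c) applies. ∎

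### 3. Climb and glide motion

The force exerted by the superfluid on the line is minus the derivative of the coupling energy with respect to $\mathbf R$. In the steady state it is $\mathbf F_{\rm drag}=-\int v\nabla\rho_V$.

**Result 4.** *For $V<V_c$ and any unit vector $\mathbf n$,*

$$
\lim_{s\to\infty}\frac{\ln f_V(s\mathbf n)}{s}=-\sqrt{|\mu|+\frac{V^2}{4(1+\gamma^2)}}-\frac{\gamma\,\mathbf V\cdot\mathbf n}{2(1+\gamma^2)}, \tag{16}
$$

$$
\mathbf F_{\rm drag}=-\frac{2\gamma}{1+\gamma^2}\int(\mathbf V\cdot\nabla f_V)\,\nabla f_V . \tag{17}
$$

*Proof.* For $\kappa''>\kappa$, the function $e^{-\kappa''s}$ is a subsolution of $KU=0$ at large $s$, because $v+g\rho_V\to0$. Hence $U$ is bounded below there by a positive multiple of $e^{-\kappa''s}$. Together with Eq. (11), this gives Eq. (16).

For Eq. (17), multiply the steady form of Eq. (7) by $\partial_jf_V$ and integrate. The equation and the exponential decay place $f_V$ in $W^{2,3/2}\subset W^{1,3}$, which justifies integration by parts. Only the potential and drift terms survive:

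$$
\tfrac12\int v\,\partial_j\rho_V=2\int(\mathbf a\cdot\nabla f_V)\,\partial_jf_V .
$$

This is Eq. (17). ∎

Consider climb first. The field decays at the rate $\kappa-a$ behind the line and at the rate $\kappa+a$ ahead of it. This makes precise the picture, due to MVD, of superfluid being left behind. The distortion does not keep growing. By Eq. (13), the density converges exponentially in $L^1$. So does the fraction of it lying behind any cut fixed relative to the core. This agrees with the flattening that MVD observed in their asymmetry parameter.

For glide, Eq. (16) gives exactly the same two rates. At every speed $0<V<V_c$,

$$
\frac{\rho_V(-x,0)}{\rho_V(x,0)}=\exp\left[\frac{2\gamma V}{1+\gamma^2}\,x+o(x)\right],\qquad x\to\infty .
$$

The density is therefore not mirror symmetric about any line $x=x_0$.

Equation (17) shows the same asymmetry through an integrated quantity. Since $v$ is even in $x$, an even density would exert no force along $x$. The actual force is $-2\gamma V\|\partial_xf_V\|^2/(1+\gamma^2)$, which is strictly negative.

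The conclusion of Ref. [9] that glide preserves the symmetry thus fails for Eq. (1). The effect is easy to miss: at $\gamma=10^{-3}$ and $V=5\times10^{-4}$, the coefficient of $x$ in the exponent is only $10^{-6}$. It is equally small for climb.

### 4. Damping of the superfluid field

We first show that uneven motion cannot evade the critical speed.

**Result 5.** *Let the line follow any trajectory for which $|\mathbf R(t)|/t$ tends to a finite limit $\bar V>V_c$. Then $N$ decays exponentially for every $\psi_0\in H^1$.*

*Proof.* Write $\psi=\psi_1+\psi_2$. Here $\psi_1$ starts from $\psi_0$ and solves the linear equation obtained from Eq. (1) by replacing $g|\psi|^2$ with the given potential $g|\psi|^2+C_0\mathbf 1_{\mathcal D+\mathbf R}$. By Eq. (3), $\|\psi_1\|\le e^{-\gamma\sigma t}\|\psi_0\|$. The remainder $\psi_2$ starts from zero and has the source $J=cC_0\mathbf 1_{\mathcal D+\mathbf R}\,\psi_1$.

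Apply Eq. (5) to $\psi_2$ with

$$
\theta=b\left[\min(r,L)-V_ct\right],\qquad b=\gamma\sqrt{\epsilon/(1+\gamma^2)} .
$$

The bracket in Eq. (5) is nonpositive, because $(\gamma+\gamma^{-1})b^2=\gamma\epsilon$ and $bV_c=2\gamma\epsilon$. Put $\ell(t)=|\mathbf R(t)|-V_ct$ and let $L\to\infty$. We obtain

$$
\|\psi_2(t)\|_{L^2(\mathcal D+\mathbf R(t))}\le C\int_0^te^{-b[\ell(t)-\ell(t')]-\gamma\sigma t'}\,dt' .
$$

Since $\ell(t)=(\bar V-V_c)t+o(t)$, the right side decays exponentially. Equation (4) completes the proof. ∎

Below $V_c$ the loss of superfluid is only partial. Put $\eta=\nu-E_0=\epsilon(1-V^2/V_c^2)$ and $N_V=\int\rho_V$.

**Result 6.** *As $\eta\to0^+$, with $\mu$ bounded away from zero,*

$$
N_V=\frac{\epsilon}{g}\left(1-\frac{V^2}{V_c^2}\right)\frac{\int w^{-1}\chi^2}{\int w^{-1}\chi^4}\,\left[1+o(1)\right]. \tag{18}
$$

*Proof.* The function $\hat U=U/\|U\|$ satisfies $\langle\hat U,(\mathcal H-E_0)\hat U\rangle\le\eta$. It therefore tends to $\chi$ in $L^2$. Equation (11) with $\kappa'^2=\delta+|\mu|/2$ bounds both $w^{-1/2}\hat U$ and $w^{-1/2}\chi$ by a fixed decaying exponential. Projecting $F[U]=0$ on $\chi$ gives

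$$
\eta\,\langle\chi,\hat U\rangle=g\|U\|^2\int w^{-1}\chi\,\hat U^3 .
$$

Insert this into $N_V=\|U\|^2\int w^{-1}\hat U^2$ and use dominated convergence. ∎

The superfluid thus vanishes continuously at $V_c$. In the weak-coupling limit $\epsilon\to0$ we have $a\to0$, and $N_V\simeq N_0(1-V^2/V_c^2)$ for every direction of motion.

The drag also vanishes at $V_c$. Multiplying the steady form of Eq. (7) by $f_V$ gives

$$
\langle f_V,(\mathcal H-\mu+q^2)f_V\rangle+g\int f_V^4=0,
$$

and hence $\|\nabla f_V\|^2\le4N_V$. The same identity shows that $f_V/\|f_V\|\to\chi$ in $H^1$ as $\epsilon\to0$. For glide ($j=x$) or climb ($j=y$), the drag along the motion is then

$$
F_{{\rm drag},j}\simeq-\frac{2\gamma N_0}{1+\gamma^2}\,\|\partial_j\chi\|^2\,V_j\left(1-\frac{V^2}{V_c^2}\right).
$$

Its magnitude peaks at $V_c/\sqrt3$ and falls at higher speeds.

Finally, we bound the entire transient. Let $Q_0=\int\rho_0^2$.

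**Result 7.** *Assume Eq. (6), $\psi_0=f_0$ and $V\le V_c$. At all times,*

$$
\int w(\rho-\rho_0)^2\le\frac{V^2M}{g(1+\gamma^2)},\qquad N(t)\ge\frac{N_0^2\,Q}{MQ_0}\left(1-V\sqrt{\frac{2M}{gQ}}\right)_+^2 . \tag{19}
$$

*Proof.* Let $X$ and $Y$ be the first and last terms on the right of Eq. (15). Since $\mathcal E$ is nonincreasing, $X+Y\le2\delta M$. This gives the first bound.

Write $u=\beta f_0+u_\perp$, with $u_\perp\perp f_0$. The gap of $K_0$ is at least $E_1-\mu\ge\epsilon$, so $\epsilon\|u_\perp\|^2\le X$. Also $g\rho_0\le K_0+\epsilon$ as operators. Hence $g\|f_0u_\perp\|^2\le2X$.

The Schwarz inequality gives

$$
g\|f_0u\|^2=g\int w\rho_0\rho\ge gQ-\sqrt{2gQY},
$$

and so $\sqrt g\,\|f_0u\|\ge\sqrt{gQ}-\sqrt{2Y}$. By the triangle inequality,

$$
|\beta|\sqrt{gQ_0}\ge\sqrt{gQ}-\sqrt{2X}-\sqrt{2Y}\ge\sqrt{gQ}-V\sqrt{2M}.
$$

The second bound follows from $|\beta|N_0=|\langle f_0,u\rangle|\le\sqrt{MN}$. ∎

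We can now insert the values of Sec. II.2. With $N_0=1$, Eq. (18) at $V=0$ gives $\epsilon\simeq g\int\chi^4\simeq1.4\times10^{-3}$. Then $V_c\simeq0.076$, or about 0.8 m/s. Taking the rounded value $\mu=-0.13$ literally would give $V_c\simeq0.18$. In either case the simulated speeds are at most about 2% of $V_c$.

For $\gamma=0.1$ and $V=5\times10^{-4}$ we have $a\simeq2.5\times10^{-5}$, so $M\simeq1$ and $Q\simeq Q_0\simeq0.019$. Equation (19) then limits the loss of $N$ to about 4%, at all times and for any direction.

At these parameters MVD report losses of about 5% for glide and 30% for climb. The large excess for climb is therefore not a property of Eq. (1) started from equilibrium at constant velocity. Their computation also involves a grid, a finite box and an initial ramp. We have not determined which of these accounts for the difference.

## IV. Conclusion

We have determined the long-time response of a superfluid field to a uniformly moving edge dislocation in the DGPE. An exact transformation turns the problem into a static one and provides a Lyapunov functional. In physical units, the outcome is governed by the criterion

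$$
\tfrac12mV_c^2=(1+\gamma^2)(\mu-E_0).
$$

Below this speed the equilibrium field relaxes to a unique traveling state. At or above it the field disappears. Irregular motion with a mean speed above $V_c$ destroys the field as well.

Climb and glide share the critical speed, the tail exponents and the drag formula. Both break the symmetry between front and back, and at weak coupling both deplete the superfluid by the same factor. Since the drag falls as $V_c$ is approached, a line driven fast enough sheds both its superfluid and the friction that comes with it.

The existence and local stability of the traveling state, and extinction above $V_c$, hold for all $E_0<\mu<0$. Convergence from equilibrium at every subcritical speed is proved under Eq. (6). Closer to bulk superfluidity, excited steady states may compete, and that regime remains open. All results concern the mean-field model with damping fixed in the frame of the crystal, and they do not include the fluctuations of a flexible line.
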